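\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal O}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
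\DeclareMathOperator{\End}{End}

\begin{document}

\title[Pre-Lie structures on simple Lie superalgebras]{Classification of pre-Lie structures and non-degenerate super $r$-matrices on simple Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the compatible pre-Lie structures, or equivalently the invertible $\OO$-operators, on the finite-dimensional simple complex Lie superalgebras. First, a determinant identity for perfect Lie superalgebras shows that such structures exist only on $\Sl(n+1|n)$ and $W(n)$. This proves a conjecture of Dimitrov and Zhang, who classified the structures on $\Sl(2|1)$. Next, we show that $\Sl(n+1|n)$ has exactly one structure up to isomorphism for $n\geq 2$, and we list all structures on $W(n)$ for $n\geq 3$. They depend on a conjugacy class of $n\times n$ matrices, with an additional datum for odd $n$ and an exceptional one-parameter family for $n=3$. Finally, we prove that $W(3)$ is the only simple Lie superalgebra with a non-degenerate pan-supersymmetric super $r$-matrix of either parity. This $r$-matrix is even and is unique up to automorphisms.
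\end{abstract}

\subjclass[2020]{17D25, 17B20, 17B38, 17B10, 17B66}

\keywords{Simple Lie superalgebra; pre-Lie superalgebra; $\OO$-operator; super $r$-matrix; Frobenius Lie superalgebra; prehomogeneous module}

\maketitle

\tableofcontents

\section{Introduction}

We determine which simple Lie superalgebras carry a compatible pre-Lie product, and we classify these products. As a consequence we find all non-degenerate super $r$-matrices, even or odd, on simple Lie superalgebras.

\subsection{Pre-Lie algebras, $\OO$-operators and $r$-matrices}

A compatible pre-Lie (or left-symmetric) product on a Lie algebra is the algebraic form of a left-invariant flat torsion-free connection on a Lie group. Deciding which Lie algebras have such a product is a central problem of the subject; see \cite{Bu,Mi}. The same structure can be described as a bijective $1$-cocycle, or as an invertible $\OO$-operator in the sense of Kupershmidt \cite{Ku}. In the last form it produces solutions of the classical Yang-Baxter equation (CYBE) \cite{Bai}. A non-degenerate skew-symmetric solution of the CYBE is the special case in which the underlying module is the coadjoint one \cite{Dr,Ku}.

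Simple Lie algebras play no part in this theory in characteristic zero. A semisimple Lie algebra has no non-degenerate $2$-cocycle \cite{Chu}, and Helmstetter \cite{He} proved that a non-zero perfect Lie algebra has no compatible pre-Lie product.

\subsection{The problem for simple Lie superalgebras}

Bai, Guo and Zhang \cite{BGZ} extended these correspondences to $\OO$-operators and super $r$-matrices of both parities. They showed that invertible $\OO$-operators of either parity amount to pre-Lie superalgebras, and that each pre-Lie superalgebra yields an even and an odd super $r$-matrix in semi-direct products. They also identified non-degenerate super $r$-matrices with $2$-cocycles. Here and below a super $r$-matrix is understood to be pan-supersymmetric, that is, even and skew-supersymmetric or odd and supersymmetric. Their results lead one to ask where these objects exist and how many there are.

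Helmstetter's theorem fails for Lie superalgebras, so the question is of interest already for the simple ones. Zhang \cite{Zh} used Kac's list \cite{Kac} to reduce the existence problem to $\Sl(m|n)$ with $m\neq n$ and to the Cartan type superalgebra $W(n)$, which has a well-known product. Dimitrov and Zhang \cite{DZ} classified the products on $\Sl(2|1)\cong W(2)$, constructed one on each $\Sl(n+1|n)$, and showed that there is none on $\Sl(m|1)$ for $m\geq 3$. They conjectured that $\Sl(m|n)$ with $m>n$ has a product only if $m=n+1$. This is still recorded as a conjecture in \cite{Lo}. To our knowledge, $\Sl(2|1)$ is the only member of the two series on which the products have been classified.

\subsection{The classification}

We prove the conjecture and classify the products in all remaining cases. The answer is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
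simple Lie superalgebra & pre-Lie structures up to isomorphism\\ \hline
$\Sl(2|1)$ & classified in \cite{DZ}\\
$\Sl(n+1|n)$, $n\geq 2$ & exactly one\\
$W(n)$, $n\geq 4$ even & admissible matrices $A$, up to $GL_n$\\
$W(n)$, $n\geq 5$ odd & pairs $(A,\bar m)$, $\bar m\in\operatorname{coker}(1-A)$, up to $GL_n$\\
$W(3)$ & pairs $(A,\bar m)$, and a family indexed by $\C\setminus\{\frac23,3\}$\\
all others & none
\end{tabular}
\end{center}

\noindent
Here $A$ is always an admissible $n\times n$ matrix, meaning that no sum of two or more of its eigenvalues, counted with multiplicity, equals $1$.

One member of the exceptional family lives on the coadjoint module. Thus $W(3)$, of dimension $12|12$, is both simple and Frobenius. We show that the resulting solution of the super CYBE is, up to automorphisms, the only non-degenerate super $r$-matrix on any simple Lie superalgebra.

Our starting point is the polynomial $\det(1+R_x)$ of Helmstetter \cite{He}, where $R_x$ is right multiplication. Baues \cite{Bau} used it, together with invariant theory, to study reductive Lie algebras. In the super case there are two such polynomials, one for each parity, and we observe that they coincide when the Lie superalgebra is perfect. Comparing their degrees settles the existence problem. The classification takes more work, because the modules involved need not be completely reducible, and for $W(n)$ the module category is wild \cite{Sh}. Indecomposable reducible modules and non-trivial cohomology classes both occur in the answer.

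\subsection{Outline of the paper}

In Section~\ref{sec:det} we prove the determinant identity (Theorem~\ref{thm:det}) and solve the existence problem (Theorem~\ref{thm:exist}).

\smallskip

In Section~\ref{sec:sl} we combine invariant theory with odd reflections to prove uniqueness on $\Sl(n+1|n)$ (Theorem~\ref{thm:sl}).

\smallskip

In Section~\ref{sec:W} we construct the two families on $W(n)$ (Propositions~\ref{prop:A} and~\ref{prop:la}) and prove that there are no other structures (Theorem~\ref{thm:W}).

\smallskip

In Section~\ref{sec:r} we determine the non-degenerate super $r$-matrices (Theorem~\ref{thm:r}).

\smallskip

\noindent{\bf Conventions:} All superalgebras and modules are finite-dimensional over $\C$. Module isomorphisms are even, and $\Pi V$ is the parity reverse of $V$. Weight spaces are generalized weight spaces. A {\bf cocycle} is an even $1$-cocycle. We write $G$ for the simply connected Lie group with Lie algebra $\g_\ev$. It acts on $\g$ and on every $\g$-module.

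\section{Invertible $\OO$-operators and a determinant identity}\label{sec:det}

In this section we pass from $\OO$-operators to cocycles and attach two determinants to a bijective cocycle. We then use them to decide which simple Lie superalgebras have a pre-Lie structure.

\subsection{$\OO$-operators and \'etale pairs}

A {\bf pre-Lie structure} on a Lie superalgebra $\g$ is an even product $\circ$ whose supercommutator is the bracket of $\g$ and whose left multiplications form a representation of $\g$. An even {\bf $\OO$-operator} on a $\g$-module $V$ is an even linear map $T:V\to\g$ such that
\[
[Tu,Tv]=T\big(T(u)v-(-1)^{|u||v|}T(v)u\big),\quad\forall u,v\in V.
\]
Odd $\OO$-operators on $V$ correspond to even ones on $\Pi V$ by \cite[Theorem 3.2]{BGZ}. An even invertible map $T$ is an $\OO$-operator exactly when $q=T^{-1}$ is a cocycle:
\begin{equation}\label{eq:coc}
q([x,y])=x\,q(y)-(-1)^{|x||y|}y\,q(x),\quad\forall x,y\in\g.
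\end{equation}

\begin{defn}
An {\bf \'etale pair} $(V,q)$ for $\g$ consists of a $\g$-module $V$ and a bijective cocycle $q:\g\to V$.
\end{defn}

An \'etale pair defines the pre-Lie structure $x\circ y=q^{-1}(x\,q(y))$, and every pre-Lie structure arises in this way \cite[Theorem 4.6]{BGZ}. Two pairs give isomorphic structures if and only if they become isomorphic after one of them is twisted by an automorphism of $\g$.

The cocycles cohomologous to $q$ are
\[
q_v(x):=q(x)+xv,\qquad v\in V_\ev .
\]
When an element $z\in\g_\ev$ has been fixed, $V[k]$ denotes its generalized eigenspace for the eigenvalue $k$, and we call $k$ the {\bf degree}. The next lemma collects standard facts; compare \cite{Bau,DZ}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{it:orbit} The group $G$ preserves each cohomology class of cocycles, and any two bijective cocycles in one class are $G$-conjugate. In particular, they define isomorphic pre-Lie structures.
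\item\label{it:norm} Let $\s\subseteq\g_\ev$ be semisimple and let $z\in\g_\ev$ commute with $\s$. Every class contains a cocycle $c$ that vanishes on $\s$, is $\s$-equivariant and preserves degrees. We call such a cocycle {\bf normalized}.
\item\label{it:triv} If $\g=[\g,\g]$ and $(V,q)$ is an \'etale pair, then $V$ has no non-zero quotient with trivial action.
\end{enumerate}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:coc}, an element $y\in\g_\ev$ acts on a cocycle by
\begin{equation}\label{eq:act}
(y\cdot q)(x)=y\,q(x)-q([y,x])=x\,q(y).
\end{equation}
Hence $G$ preserves each class, and the orbit of a bijective cocycle is open in its class. The bijective cocycles form a Zariski open, hence connected, subset of the class. This proves (a).

By Whitehead's lemma, each class contains a cocycle vanishing on $\s$. Such a cocycle is $\s$-equivariant by Eq.~\eqref{eq:act}. The element $z$ acts on the space of these cocycles and acts trivially on cohomology. So we may pass to the component in the generalized kernel of $z$, which proves (b).

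For (c), a cocycle with values in a trivial module vanishes on $[\g,\g]$.
\end{proof}

\subsection{The two determinants}

For an \'etale pair $(V,q)$ and $\alpha\in\{\ev,\od\}$, define a polynomial on $V_\ev$ by
\[
D_\alpha(v):=\det\big(q^{-1}q_v|_{\g_\alpha}\big).
\]
Then $D_\alpha(0)=1$ and $\deg D_\alpha\leq\dim\g_\alpha$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item For $y\in\g_\ev$, the derivative of $D_\alpha$ along the vector field $v\mapsto q_v(y)$ equals
$\big(\tr(y|_{V_\alpha})-\tr(\ad y|_{\g_\alpha})\big)D_\alpha$. These vector fields span the tangent spaces near $v=0$.
\item If $\s\subseteq\g_\ev$ is semisimple, then $D_\ev$ vanishes to order at least $\dim\s$ at some point.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of the linear map $q_v$ in the direction $q_v(y)$ is $x\mapsto x\,q_v(y)$. By Eq.~\eqref{eq:act} this is $y\,q_v-q_v\ad y$, which gives the formula in (a). The vector fields span near $0$ because $q$ is bijective. For (b), choose $v$ with $q_v(\s)=0$. Then $\dim\s$ columns of the determinant vanish at $v$.
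\end{proof}

For Lie algebras this gives the following form of Helmstetter's theorem \cite{He}.

\begin{coro}\label{cor:H}
Let $(Z,q)$ be an \'etale pair for a Lie algebra $\mathfrak k$. If $\tr(y|_Z)=\tr(\ad y)$ for all $y\in\mathfrak k$, then $\mathfrak k$ is solvable. In particular, a non-zero perfect Lie algebra has no \'etale pair.
\end{coro}

\begin{proof}
By Lemma~\ref{lem:D}(a), $D_\ev=1$. By part (b), a Levi subalgebra of $\mathfrak k$ is zero.
\end{proof}

For superalgebras we obtain an identity and an inequality instead.

\begin{theorem}\label{thm:det}
Let $\g$ be a Lie superalgebra with $\g=[\g,\g]$ and let $(V,q)$ be an \'etale pair. Then $D_\ev=D_\od$. Consequently, a Levi subalgebra $\s$ of $\g_\ev$ satisfies
\begin{equation}\label{eq:ineq}
\dim\s\leq\dim\g_\od .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:D}(a), the logarithmic derivative of $D_\ev/D_\od$ along the vector field of $y$ is $\operatorname{str}(y|_V)-\operatorname{str}(\ad y)$. Both supertraces vanish because $y\in[\g,\g]$. Hence $D_\ev/D_\od=1$ near $0$, and so $D_\ev=D_\od$. By Lemma~\ref{lem:D}(b),
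\[
\dim\s\leq\deg D_\ev=\deg D_\od\leq\dim\g_\od.\qedhere
\]
\end{proof}

\subsection{Existence on simple Lie superalgebras}

The first part of the following example is well known, and the second is due to Dimitrov and Zhang \cite{DZ}. We include a verification.

\begin{exam}\label{ex:known}
(a) The Lie superalgebra $W(n)$ of derivations of the Grassmann algebra on $n$ generators has the pre-Lie structure $f\pa_i\circ g\pa_j=f\pa_i(g)\pa_j$.

(b) Let $E=U\oplus F$ be the natural module of $\g=\Sl(n+1|n)$, with even basis $u_0,\dots,u_n$ of $U$ and odd basis $w_0,\dots,w_{n-1}$ of $F$. Its super exterior square is $\La^2E=\La^2U\oplus(U\ot F)\oplus S^2F$. The module $V=\Pi\La^2E\oplus\Pi\La^2E$ has the same dimension as $\g$. We claim that $x\mapsto xv$ is injective for
\[
v=\Big(\sum_{i<n}u_i\ot w_i,\ \sum_{i<n}u_{i+1}\ot w_i\Big).
\]
The subspaces $\g_\ev$, $\Hom(F,U)$ and $\Hom(U,F)$ map to different summands, so we treat them separately.

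Identify $u_i$ with $t^i$, and $F^*$ with the polynomials of degree less than $n$. The components of $v$ become the inclusion $F^*\to U$ and multiplication by $t$. If an even element $x$ kills $v$, then $x(t^i)=t^ix(1)$ for $i\leq n$. So $x$ is a scalar $\gamma$ on $U$ and is $-\gamma$ on $F$. Its supertrace is $(2n+1)\gamma$, whence $x=0$.

If $\phi\in\Hom(F,U)$ kills $v$, then $p(t,t')=\sum t^i\phi(w_i)(t')$ and $t\,p(t,t')$ are both symmetric. Hence $\phi=0$.

If the map $u_i\mapsto\sum_j\psi_{ij}w_j$ kills $v$, then $\psi_{ij}=-\psi_{ji}$ for $i\leq j$ and $\psi_{ij}=-\psi_{j+1,i-1}$ for $i>j$. Induction on $|i-j-\frac12|$ gives $\psi_{ij}=0$.
\end{exam}

\begin{theorem}\label{thm:exist}
A simple Lie superalgebra has a pre-Lie structure, or equivalently an invertible $\OO$-operator of either parity, if and only if it is isomorphic to $\Sl(n+1|n)$ with $n\geq1$ or to $W(n)$ with $n\geq3$.
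\end{theorem}

\begin{proof}
Example~\ref{ex:known} gives existence. An \'etale pair for $\g$ restricts to one for $\g_\ev$, so $\g_\ev$ is not perfect by Corollary~\ref{cor:H}. In Kac's list \cite{Kac}, the classical superalgebras other than $\Sl(m|n)$ with $m>n\geq 1$ and $\mathfrak{osp}(2|2n)$ have semisimple even part. The even parts of $S(n)$, $\widetilde S(n)$ and $H(n)$ contain no trivial module for their Levi subalgebras, so they are perfect too. Apart from $W(n)$, two series remain.

For $\Sl(m|n)$, Eq.~\eqref{eq:ineq} reads $m^2+n^2-2\leq2mn$, which forces $m=n+1$. For $\mathfrak{osp}(2|2n)$ it reads $n(2n+1)\leq4n$, which leaves only $\mathfrak{osp}(2|2)\cong\Sl(2|1)$.
\end{proof}

\section{Pre-Lie structures on $\Sl(n+1|n)$}\label{sec:sl}

In this section we show that Example~\ref{ex:known}(b) is the only structure on $\g=\Sl(n+1|n)$ for $n\geq2$. Invariant theory first restricts the even part of the module. Odd reflections then determine the whole module.

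We keep the notation $E=U\oplus F$ and put
\[
N=n(n+1),\quad H=SL(U)\times SL(F),\quad \g_+=\Hom(F,U),\quad\g_-=\Hom(U,F).
\]
Let $\s$ be the Lie algebra of $H$, and let $z\in\g_\ev$ act by $n$ on $U$ and by $n+1$ on $F$. Then $\g_\ev=\s\oplus\C z$ and $\dim\g_\ev=\dim\g_\od=2N$. Fix an \'etale pair $(V,q)$ and a normalized cocycle $c$ in the class of $q$. Then $c_v$ is bijective for generic $v\in V_\ev$.

\subsection{The even part of the module}

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item Any two $H$-invariant polynomials on $V_\ev$ are algebraically dependent.
\item No proper $H$-submodule of $V_\ev$ has a non-constant invariant polynomial. In particular, $V_\ev$ has no trivial summand.
\item For generic $v\in V_\ev$, the map $\g_\od\to V_\od$, $x\mapsto xv$, is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
For generic $v$ the space $\s v=c_v(\s)$ has codimension one. This proves (a).

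Suppose that a proper submodule $Y$ has a non-constant homogeneous invariant $f$. Extend $f$ to $V_\ev$ by an equivariant projection. For a basis $x_i$ of $\s$, the polynomial $\Delta(v)=x_1v\wedge\dots\wedge x_{2N-1}v\wedge v$ is a homogeneous invariant. It is non-zero, since for generic $v$ the form $df_v$ vanishes on $\s v$ but not on $v$. By (a), suitable positive powers of $\Delta$ and $f$ are proportional. But $\Delta$ vanishes on $Y$ and $f$ does not. This proves (b).

The vector $c(z)$ is $\s$-invariant, so $c(\g_\ev)=0$ by (b). Thus $\det(c_v|_{\g_\ev})$ is homogeneous of degree $2N$ in $v$. By Theorem~\ref{thm:det} the same holds for $\det(c_v|_{\g_\od})$. The part of degree $2N$ of the latter is the determinant of the map in (c).
\end{proof}

We use two standard facts about $SL_k$-modules; see \cite{SK,Vi}.
\begin{itemize}
\item[(F1)] Up to duality, the non-trivial simple modules of dimension at most $2k$ are $\C^k$, the modules $S^2\C^2$ and $\La^2\C^4$ of dimension $3k/2$, and the modules $S^3\C^2$, $S^2\C^3$ and $\La^2\C^5$ of dimension $2k$.
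\item[(F2)] A module without non-constant invariants has a dense orbit, so its dimension is less than $k^2$. Up to duality, each of its simple summands is $\C^k$, or $\La^2\C^k$ with $k$ odd.
\end{itemize}
Call an $H$-module {\bf mixed} if it is the tensor product of $U$ or $U^*$ with $F$ or $F^*$.

\begin{lemma}\label{lem:summands}
We have $V_\ev=X\oplus P$, where $X$ is a sum of one or two mixed modules, and every simple summand of $P$ is $U$, $U^*$, $\La^2U$ or $\La^2U^*$.
\end{lemma}

\begin{proof}
Suppose that a simple summand is non-trivial for both factors of $H$ but is not mixed. Its dimension is at most $2N$. By (F1) it has the form $A\ot B$, where $\{k,l\}=\{n,n+1\}$, the $SL_l$-module $B$ is $\C^l$ or its dual, and the $SL_k$-module $A$ has dimension $3k/2$ or $2k$.

If $\dim A=3k/2$, then $A$ is orthogonal and $l\leq\dim A$. The Gram determinant is a non-constant invariant of the proper submodule $A\ot B$. This contradicts Lemma~\ref{lem:inv}(b).

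If $\dim A=2k$, then $V_\ev=A\ot B$ lies in a single degree. So $\g_+V_\ev$ and $\g_-V_\ev$ lie in different degrees, and by Lemma~\ref{lem:inv}(c) each has dimension $N=kl$. We show that, for a suitable sign, every simple summand of $\g_\pm\ot V_\ev$ has larger dimension. For $l\geq3$, choose the sign for which the $SL_l$-factor is $B\ot B=S^2B\oplus\La^2B$. If $l\geq4$, the summands have dimension at least $kl(l-1)/2>kl$. If $l=3$, then $A=S^3\C^2$ and they have dimension at least $9>6$. If $l=2$, then $k=3$, and for one sign the $SL_3$-factor has summands of dimensions $10$ and $8$, both greater than $6$. This is a contradiction.

Therefore $V_\ev=X\oplus P\oplus Q$, where $X$ is a sum of mixed modules, $SL(F)$ acts trivially on $P$, and $SL(U)$ acts trivially on $Q$. Both $P$ and $Q$ are proper submodules because $\s$ acts faithfully, so (F2) applies to them. It gives $\dim P+\dim Q<2N$, hence $X\neq0$. It also shows that $n+1$ divides $\dim P$ and that $n$ divides $\dim Q$. Since $\dim P+\dim Q\in\{0,N\}$, it follows that $N$ divides $\dim Q$. As $\dim Q<n^2$, we get $Q=0$.
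\end{proof}

\subsection{Odd reflections and uniqueness}

Let $\e_i$ and $\delta_j$ be the weights of $U$ and $F$, numbered from $1$. Write $(a|b)$ for the weight $\sum a_i\e_i-\sum b_j\delta_j$. Adding one constant to all entries does not change the weight. Adding the odd root $\alpha_{ij}=\e_i-\delta_j$ raises $a_i$ and $b_j$ by $1$. The bracket $h_{ij}$ of the root vectors for $\pm\alpha_{ij}$ takes the value $a_i-b_j$ on $(a|b)$.

Call $(i,j)$ {\bf active} for $(a|b)$ if $a_i\neq b_j$. Then $h_{ij}$ is invertible on the weight space, which gives the first rule below. The second follows by applying the first twice, and the third follows from Lemma~\ref{lem:summands}.
\begin{itemize}
\item[(R1)] If $(i,j)$ is active for a weight $\mu$ of a $\g$-module, then $\mu+\alpha_{ij}$ or $\mu-\alpha_{ij}$ is a weight, with the opposite parity.
\item[(R2)] Let $(i,j)$ and $(k,l)$ be active for a weight $\mu$ of $V_\ev$, with $i\neq k$ and $j\neq l$. Then $\mu'=(a'|b')=\mu+x\alpha_{ij}+y\alpha_{kl}$ is a weight of $V_\ev$ for some $x,y\in\{\pm1\}$.
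\item[(R3)] For a weight $(a|b)$ of $V_\ev$, the entries of $a$ are not all equal. Any two entries of $a$, and any two entries of $b$, differ by $0$ or $\pm1$.
\end{itemize}

\begin{lemma}\label{lem:weights}
The weights of $X$ are all of the form $\e_i+\delta_j$ or all of the form $-\e_i-\delta_j$. The weights of $P$ are all of the form $\e_i$ or all of the form $-\e_i$.
\end{lemma}

\begin{proof}
The rules are invariant under renumbering and under a change of sign. So consider a weight $\mu$ of $X$ with $a=(1,0,\dots,0)$ and $b=(\tau+\eta,\tau,\dots,\tau)$, where $\eta=\pm1$. If $n\geq3$ and $\tau\neq0$, apply (R2) as follows.
\[
\begin{array}{l|c|c|c}
\text{case}&\text{pairs}&\text{(R3) for $a'$ forces}&\text{result}\\ \hline
\eta=-1&(2,2),(3,3)&x=1&b'_2-b'_1=2\\
\eta=1,\ \tau\neq-1&(2,1),(3,3)&x=1&b'_1-b'_2=2\\
\eta=1,\ \tau=-1&(1,2),(3,3)&x=-1&b'_1-b'_2=2
\end{array}
\]
Each line contradicts (R3). If $n=2$, we may take $\eta=1$. For $\tau\neq0,-1$, the pairs $(2,1),(3,2)$ give $a'=(1,x,y)$, which violates (R3) for all $x,y$. Hence $\mu=\e_1\pm\delta_j$ in every case.

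If $\mu=\alpha_{11}$, the pairs $(1,2),(2,1)$ give $a'=(1+x,y,0,\dots)$ and $b'=(1+y,x,\dots)$. So $x=y=-1$ and $\mu'=-\alpha_{22}$. Consequently, if the assertion on $X$ fails, then $V_\ev\cong Y\oplus Y^*$ for a mixed module $Y$. View its elements as pairs $(\phi,\psi)$ of matrices of sizes $(n+1)\times n$ and $n\times(n+1)$. The invariants $\tr(\psi\phi)$ and $\tr((\psi\phi)^2)$ are algebraically independent, contrary to Lemma~\ref{lem:inv}(a).

Now let $(a|0)$ be a weight of $P$, and suppose that $a_i,a_k\neq0$ with $i\neq k$. Apply (R2) to $(i,1),(k,2)$. By (R3) we have $x=y$, so $b'_1=b'_2$. Both pairs are still active for $\mu'$. If $n\geq3$, then $b'$ is not constant, so $\mu'=\pm(\e_p+\delta_r)$ with $r\neq1,2$. Activity then forces $i=p=k$, which is absurd. If $n=2$, then $\mu'$ is a weight of $P$ on which the centre of $SL_3$ acts differently from $(a|0)$. So $P\supseteq U\oplus U^*$, which is impossible by Lemma~\ref{lem:inv}(b).

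Thus $a$ has only one non-zero entry, and the weight is $\pm\e_i$ by (R3). Only one sign occurs, again because $P$ cannot contain $U\oplus U^*$.
\end{proof}

\begin{theorem}\label{thm:sl}
For $n\geq2$, the Lie superalgebra $\Sl(n+1|n)$ has exactly one pre-Lie structure up to isomorphism. The module of any \'etale pair is $\Pi\La^2E\oplus\Pi\La^2E$ or its dual.
\end{theorem}

\begin{proof}
The space $X$ has degree $\pm(2n+1)$ and $P$ has degree $\pm n$. These differ by at least $3$, while $\g_\od$ changes degrees by $1$. Hence $X+\g_\od X$ and $P+\g_\od P$ are submodules. Their sum is $V$ by Lemma~\ref{lem:inv}(c).

Let $V'$ be one of them. After twisting by the automorphism $x\mapsto-x^{\mathrm{st}}$ if necessary, the weights of $V'_\ev$ are $\e_i+\delta_j$ or $\e_i$ respectively. Extend $V'$ to $\Gl(n+1|n)=\g\oplus\C I$, letting $I$ act by $2$ or $1$ respectively. The weights of $V'_\ev$ are then exactly these weights of $\Gl(n+1|n)$. Call a weight {\bf polynomial} if its coefficients in the basis $\e_i,\delta_j$ are non-negative integers.

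We claim that every weight $\nu$ of $V'_\od$ is polynomial. It has the form $\mu\pm\alpha_{kl}$ for a weight $\mu$ of $V'_\ev$, so some $\e_p$ does not occur in it. If no $\delta_j$ occurs, then $\nu=\e_i+\e_k$. If $\delta_j$ occurs, then $(p,j)$ is active. Since $\nu-\alpha_{pj}$ is not polynomial, (R1) shows that $\nu+\alpha_{pj}$ is. Hence so is $\nu$.

By (R1) again, no $\delta_j$ occurs in the highest weight of a composition factor of $V'$ for the standard Borel subalgebra. So this highest weight is $\e_1$, $2\e_1$ or $\e_1+\e_2$. In view of the parities, the factor is $E$, $\Pi S^2E$ or $\Pi\La^2E$. These have dimensions $n+1|n$, $N|N+1$ and $N|N$.

If $P\neq0$, then $\dim P=\dim X=N$, and so $\dim V_\od\leq n^2+N+1<2N$. This is impossible. Hence $P=0$, and $\dim V_\od=2N$ shows that both composition factors of $V$ are $\Pi\La^2E$.

The root vectors for $\pm\alpha_{22}$ kill the weight space of $\e_1+\delta_1$, because all weights are polynomial. Hence so does $h_{22}\notin\s$. It follows that $z$ acts semisimply on this space, and therefore on $V$. Each vector of weight $\e_1+\e_2$ now generates a highest weight module with a single composition factor. Thus $V\cong\Pi\La^2E\oplus\Pi\La^2E$.

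Finally, $V_\od$ has no mixed summand, so the equivariant map $c$ vanishes on $\g_\od$ as well as on $\g_\ev$. Hence $q$ is a coboundary, and Lemma~\ref{lem:basic}\eqref{it:orbit} completes the proof.
\end{proof}

\section{Pre-Lie structures on $W(n)$}\label{sec:W}

In this section $\g=W(n)$ with $n\geq3$. We first list the simple modules that can occur in an \'etale pair. We then classify the pairs built from densities, construct an exceptional family from $1$-forms when $n=3$, and exclude everything else.

\subsection{Tensor modules of small dimension}

Let $\La=\bigoplus\La^k$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$. Put $\Xi=\La^1$ and $\theta=\xi_1\cdots\xi_n$, and let $\int f$ be the coefficient of $\theta$ in $f$. We have $\g=\bigoplus_{k=-1}^{n-1}\g_k$ with $\g_k=\La^{k+1}\ot\Xi^*$, and $\dim\g=n2^n$. The subspace $\g_1$ generates $\g_{\geq1}$, and $\g_{-1}$ and $\g_1$ together generate $\g$ \cite{Kac}. We take $\s=\Sl(\Xi)\subset\g_0=\Gl(\Xi)$ and $z=\sum\xi_i\pa_i$.

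The divergence $\Div(f\pa_i)=(-1)^{|f|}\pa_if$ is a cocycle $\g\to\La$. It satisfies
\begin{equation}\label{eq:div}
\textstyle\int\big(Xf+\Div(X)f\big)=0,\qquad \Div(fx)=xf-\tr(x)f
\end{equation}
for $X\in\g$, $x\in\g_0$ and $f\in\La$. For $0\leq k\leq n-1$ we have $\g_k=\La^kz\oplus K_k$, where $K_k$ is the kernel of the divergence. Here $K_{n-1}=0$. For $k\leq n-2$, the $\s$-module $K_k$ is simple with highest weight $\omega_{k+1}+\omega_{n-1}$. In particular $K_{n-2}\cong S^2\Xi^*$.

\begin{lemma}\label{lem:aut}
Two \'etale pairs $(V,q)$ and $(V',q')$ define isomorphic pre-Lie structures if and only if some module isomorphism $V\to V'$ carries the class of $q$ to the class of $q'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}\eqref{it:orbit}, it suffices to recall why every automorphism of $\g$ comes from $G$. Modulo $G$, an automorphism preserves the Levi subalgebra $\s$, and hence its centralizer $\C z$. It fixes $z$, since the spectrum of $\ad z$ is $\{-1,\dots,n-1\}$. Modulo $GL(\Xi)$ it is then the identity on $\g_{-1}$. By induction it is the identity on every $\g_k$.
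\end{proof}

For a $\g_0$-module $M$, let $\mathcal T(M)=\La\ot M$ be the {\bf tensor module} coinduced from $\g_{\geq0}$. Twisting $M$ by $\det^{-\la}$ adds multiplication by $\la\Div X$ to the action of $X$. Up to parity, $\mathcal T(M)^*\cong\mathcal T(M^*\ot\det^{-1})$. The differential forms are $\Omega^k=\mathcal T(S^k\Xi)$, where we take $y_i=d\xi_i$ to be even. The de Rham complex is a resolution of $\C$.

We use the theorem of Bernstein and Leites \cite{BL}; see also \cite{Se}. \emph{Up to parity, every simple $\g$-module embeds in some $\mathcal T(M)$ with $M$ simple. Such a module $\mathcal T(M)$ is simple unless it is $\Omega^k$ or $(\Omega^k)^*$ for some $k\geq0$. The modules $d\Omega^k$ are simple.}

Put $L=d\Omega^0$ and $R=d\Omega^1$. Then
\[
\dim L=2^n-1,\qquad\dim R=(n-1)2^n+1,\qquad \dim d\Omega^2=\Big(\tbinom n2+1\Big)2^n-1>n2^n.
\]
Multiplication by $y_1$ embeds $d\Omega^k$ in $d\Omega^{k+1}$. So, up to parity, the simple modules of dimension at most $n2^n$ fall into two types.
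\begin{itemize}
\item[(I)] $\C$, $L$, $L^*$, and the simple modules $\mathcal T(M)$ with $\dim M=1$.
\item[(II)] $R$, $R^*$, and the simple modules $\mathcal T(M)$ with $M$ a twist of $\Xi$ or $\Xi^*$.
\end{itemize}

\subsection{The family attached to matrices}

Let $M$ be a purely odd space of dimension $n$ and let $A\in\End M$. Define an action of $\g$ on $V_A=\La\ot M$ as follows. For $X\in\g_j$ and $f\in\La^k$, put
\begin{equation}\label{eq:VA}
X(f\ot m)=\begin{cases}
Xf\ot m,& k<n=j+k,\\
Xf\ot(1-A)m,& k=n,\ j=-1,\\
Xf\ot m+\Div(X)f\ot Am,&\text{otherwise.}
\end{cases}
\end{equation}
The last formula, used in all degrees, defines a representation because the divergence is a cocycle. If $1-A$ is invertible, Eq.~\eqref{eq:div} shows that Eq.~\eqref{eq:VA} is obtained from that representation by rescaling $\La^n\ot M$ by $1-A$. By continuity, $V_A$ is a module for every $A$.

For odd $n$ and $m\in M$, put $c^m(X)=X\theta\ot m$. The coboundary of the even vector $\theta\ot m$ is $c^{(1-A)m}$. By continuity again, $c^m$ is always a cocycle. For even $n$ we allow only $m=0$.

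\begin{defn}
An operator $A$ with eigenvalues $\la_1,\dots,\la_n$ is {\bf admissible} if $\sum_{j\in J}\la_j\neq1$ for every $J\subseteq\{1,\dots,n\}$ with $|J|\geq2$.
\end{defn}

\begin{prop}\label{prop:A}
Let $v\in(V_A)_\ev$ have component $\sum\xi_i\ot m_i$ in $\Xi\ot M$, where $m_1,\dots,m_n$ is a basis of $M$. Then the cocycle
\begin{equation}\label{eq:qA}
X\mapsto Xv+X\theta\ot m
\end{equation}
is bijective if and only if $A$ is admissible.
\end{prop}

\begin{proof}
Identify $m_i$ with $\pa_i$, and hence $\La\ot M$ with $\g$. Put $Y=\sum\xi_iA(\pa_i)\in\g_0$. It has the same eigenvalues on $\Xi$ as $A$. The cocycle is triangular for the grading of $\g$. Its diagonal block is the identity on $\g_{-1}$ and on $\g_{n-1}$. On $\g_k$ with $0\leq k\leq n-2$, the block is $X\mapsto X+\Div(X)Y$. This map has the same determinant as the operator
\[
f\mapsto f+\Div(fY)=f+Yf-\tr(A)f
\]
on $\La^k$. The eigenvalues of that operator are $1-\sum_{j\in J}\la_j$ with $|J|=n-k$.
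\end{proof}

\begin{prop}\label{prop:I}
Let $(V,q)$ be an \'etale pair all of whose composition factors have type {\rm(I)}. Then it is isomorphic to one of the pairs in Proposition~\ref{prop:A}.
\end{prop}

\begin{proof}
Write $q=c_v$ with $c$ normalized. As an $\s$-module,
\[
V=V^\s\oplus\bigoplus_{k=1}^{n-1}\La^k\ot M_k,
\]
where $V^\s$ is the space of invariants. Each $\dim M_k$ equals the number of non-trivial composition factors. This number is at most $n$, since $(n+1)(2^n-1)>n2^n$. The action of the centre of $SL(\Xi)$ shows that $\g_j$ shifts $k$ by $j$ modulo $n$, where $V^\s$ corresponds to $k=0$.

\smallskip
\emph{Step 1: the multiplicity spaces.} The module $K_{n-2}\cong S^2\Xi^*$ does not occur in $V$, so $c(K_{n-2})=0$. By Pieri's rule, the only equivariant maps $S^2\Xi^*\ot\La^k\to\La^l$ are the multiples of the contraction $S^2\Xi^*\ot\Xi\to\Xi^*$. Let $\sum\psi_i\ot m_i$ be the component of $v$ in $\Xi\ot M_1$, where the $m_i$ form a basis of the odd part of $M_1$. If $\eta\in\Xi^*$ kills all $\psi_i$, then $q(\eta^2)=0$. So the $\psi_i$ span $\Xi$. It follows that $M:=M_1$ is purely odd of dimension $n$, and that the component of $v$ has the form required in Proposition~\ref{prop:A}.

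For $2\leq k\leq n-1$, each $\pa\in\g_{-1}$ acts on $\La^k\ot M_k$ as $\pa$ tensored with a fixed map $M_k\to M_{k-1}$. This map is bijective, because it is so for each composition factor. Use these maps to identify every $M_k$ with $M$. Define $A$ by letting $z$ act on $\Xi\ot M$ as $1-nA$. Then $\g_0$ acts on $\La^k\ot M$ as in $V_A$ for $1\leq k\leq n-1$.

\smallskip
\emph{Step 2: the module.} By equivariance there are linear maps $a,a':M\to V^\s$ and $b,b':V^\s\to M$ such that
\begin{align*}
\pa(\xi\ot m)&=\pa(\xi)\,a(m),& X(f\ot m)&=\textstyle(\int Xf)\,a'(m),\\
Xw&=\Div X\ot b(w),& \pa w&=\pa\theta\ot b'(w)
\end{align*}
for $\pa\in\g_{-1}$, $X\in\g_1$, $\xi\in\Xi$, $f\in\La^{n-1}$ and $w\in V^\s$. The odd elements $\pa_1$ and $\xi_1z$ square to zero. Applying their squares to $\xi_1\ot m$ and to $\xi_2\cdots\xi_n\ot m$ respectively gives
\[
b'a=0,\qquad ba'=0.
\]

For $X\in\g_1$ and $1\leq k\leq n-2$, let $\Delta_k(X):\La^k\ot M\to\La^{k+1}\ot M$ be the action of $X$ in $V$ minus its action in $V_A$. The element $[\pa,X]\in\g_0$ acts in the same way in both modules. On $\Xi\ot M$ this says
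\[
\pa\,\Delta_1(X)(\xi\ot m)+\pa(\xi)\Div X\ot(ba-A)m=0.
\]
Take $\pa=\pa_1$, $\xi=\xi_1$ and $X=\xi_1z$, and apply the operator $\pa_1\ot1$ of $\La\ot M$. We obtain $ba=A$. Then $\pa\Delta_1(X)=0$ for all $\pa$, so $\Delta_1=0$. For $2\leq k\leq n-2$ the same comparison gives $\pa\Delta_k(X)+\Delta_{k-1}(X)\pa=0$, so all $\Delta_k$ vanish. On $\La^{n-1}\ot M$ it now gives $b'a'=1-A$.

Define $V_A\to V$ to be the identity on $\La^k\ot M$ for $1\leq k\leq n-1$, and by $1\ot m\mapsto a(m)$ and $\theta\ot m\mapsto a'(m)$. The relations just proved say that this map commutes with $\g_{\pm1}$, so it is a module homomorphism. Its cokernel is trivial for $\s$, hence for the simple superalgebra $\g$. By Lemma~\ref{lem:basic}\eqref{it:triv} the cokernel is zero. Comparing dimensions gives $V\cong V_A$.

\smallskip
\emph{Step 3: the cocycle.} The module $K_1$ does not occur in $V_A$, and all copies of $\Xi$ in $V_A$ are even. So $c(\g_1)=0$. By equivariance, $c(\pa)=\pa\theta\ot m$ for some $m\in M$, and $m=0$ for even $n$ by parity. The cocycle $c-c^m$ vanishes on the generators of $\g$, so $c=c^m$.
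\end{proof}

\subsection{An exceptional family on $W(3)$}

Let $n=3$, and let $\rho_\la$ be the action on $\Omega^1_\la:=\mathcal T(\Xi\ot\det^{-\la})$. Explicitly, $\rho_\la(X)=\rho_0(X)+\la\Div X$, where $\rho_0(X)$ is the derivation extending $X$ with $\rho_0(X)y_i=(-1)^{|X|}d(X\xi_i)$.

Write $\Omega^1=L\oplus R'$ as a $\g_0$-module. Let $J$ be the identity on $L$ and multiplication by $\la$ on $R'$. Since $\rho_0$ preserves $L$, the operators $J^{-1}\rho_\la(X)J$ are polynomial in $\la$. They define a module $V^\la$ for every $\la\in\C$. For $\la\neq0$ it is isomorphic to $\Omega^1_\la$. The module $V^0$ has the submodule $\Omega^1/L$ and the quotient $L$.

\begin{prop}\label{prop:la}
The module $V^\la$ has a bijective coboundary if and only if $\la\neq\frac23,3$. In that case the coboundary $X\mapsto Xv$ is bijective for
\begin{equation}\label{eq:v}
v=d\xi_1+\xi_2\xi_3\,d\xi_2+\xi_3\xi_1\,d\xi_3 .
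\end{equation}
\end{prop}

\begin{proof}
Put $\theta_i=\pa_i\theta$. Identify $\theta_iy_j$ with the matrix unit $y_i\mapsto y_j$ on the span of the $y_k$. Then $L[3]$ is spanned by $d\theta=I$, and $R'[3]$ consists of the traceless matrices. We have $v=u+B$, where $u=y_1$ and $B$ is the nilpotent operator $y_1\mapsto y_2\mapsto y_3\mapsto0$. Thus $Jv=u+\la B$. The components of $Xv$ are polynomial in $\la$, so the equations derived below also apply at $\la=0$.

\smallskip
\emph{Odd elements.} Let $X=\sum\gamma_i\pa_i+X_1$, where $X_1=\sum f_i\pa_i$ and $f_i=\sum_jF_{ij}\theta_j$. Then
\begin{gather*}
\rho_\la(X)Jv=-df_1+\la\Gamma+\la\rho_\la(X_1)B,\\
\Gamma=\Div(X)y_1+(\gamma_2\xi_3-\gamma_3\xi_2)y_2+(\gamma_3\xi_1-\gamma_1\xi_3)y_3 .
\end{gather*}
So $Xv=0$ in $V^\la$ means that $\Gamma\in L$, $df_1=\la\Gamma$ and $\rho_\la(X_1)B=0$. The first condition says that the matrix of coefficients of the $\xi_iy_j$ in $\Gamma$ is skew-symmetric. This forces $\gamma_1=\gamma_2=\gamma_3=0$ and then $\Div X=0$. Hence $(F_{ij})$ is symmetric, and the second condition gives $f_1=0$. By Eq.~\eqref{eq:div} we have $X_1\theta_i=0$, so the third condition becomes
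\[
0=\theta_1df_2+\theta_2df_3=\theta\big(F_{33}y_1-F_{23}y_2+(F_{22}-F_{31})y_3\big).
\]
Thus $X=0$, for every value of $\la$.

\smallskip
\emph{Even elements.} Let $X=x+\theta\eta$ with $x\in\g_0$ and $\eta\in\Xi^*=\g_{-1}$. Put $t=\tr x$. Then
\[
\rho_\la(X)Jv=(xu-\la tu)+\la[x,B]+\la(1-\la)tB+\eta(u)I-\la\,u\ot\eta .
\]
So $Xv=0$ in $V^\la$ means
\begin{equation}\label{eq:even}
xu=\la tu,\quad(3-\la)\eta(u)=0,\quad[x,B]+(1-\la)tB=u\ot\eta-\tfrac13\eta(u)I.
\end{equation}
Let $\la\neq3$, so that $\eta(u)=0$. Multiply the last equation by $B$ and by $B^2$ and take traces. This gives $\eta(Bu)=\eta(B^2u)=0$, so $\eta=0$. The remaining equations say that $xB^ku=(\la-k(1-\la))tB^ku$ for $k=0,1,2$. The condition $\tr x=t$ becomes $(6\la-4)t=0$. Hence there is a non-zero solution exactly when $\la=\frac23$.

For $\la=3$, Eq.~\eqref{eq:even} has the solution $\eta=\pa_1$, $xy_1=0$, $xy_2=\frac23y_1$, $xy_3=\frac13y_2$.

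\smallskip
It remains to exclude other vectors when $\la\in\{\frac23,3\}$. Let $P_\alpha(w)$ be the determinant of $X\mapsto Xw$ on $\g_\alpha$, in bases independent of $\la$. By Theorem~\ref{thm:det},
\[
P_\ev(w)P_\od(v)=P_\ev(v)P_\od(w)
\]
for $\la\neq\frac23,3$, and hence for all $\la$. At the two special values we have $P_\ev(v)=0\neq P_\od(v)$. So $P_\ev$ vanishes identically there.
\end{proof}

\subsection{Completeness of the list}

Write $S^{2,1}\Xi$ for the complement of $\La^3$ in $\La^2\ot\Xi$. We will use the following observation. For $k\geq3$, the group $GL_k\times\C^\times$, with $\C^\times$ acting by scalars, has no open orbit on $\Sl_k$ or on $S^{2,1}\C^k$. For $k\geq2$ it has none on $\Gl_k$. Indeed, $\Sl_k$ and $\Gl_k$ have two algebraically independent $SL_k$-invariants in these ranges. Moreover $S^{2,1}\C^3\cong\Sl_3$, and $\dim S^{2,1}\C^k=k(k^2-1)/3>k^2+1$ for $k\geq4$.

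\begin{lemma}\label{lem:quot}
Let $(V,q)$ be an \'etale pair. Then $V_\ev$ has no $\g_\ev$-quotient $Z$ on which $\mathfrak n=\g_2\oplus\g_4\oplus\cdots$ acts by zero and which is $\s$-isomorphic to $\s$, $S^{2,1}\Xi$ or $S^2\Xi$.
\end{lemma}

\begin{proof}
Let $\pi:V_\ev\to Z$ be such a quotient, and write $q=c_v$ with $c$ normalized. The module $Z$ does not occur in $\C z\oplus\mathfrak n$, so $\pi c(\g_\ev)=0$. Hence $\g_0\pi(v)=Z$. By the observation above, $Z=S^2\Xi$ and $\pi(v)$ is non-degenerate. By dimension, its stabilizer in $\g_0$ is $\mathfrak{so}_n$. Thus $q$ restricts to a bijective cocycle from $\mathfrak k=\mathfrak{so}_n\ltimes\mathfrak n$ to $\ker\pi$. All traces in Corollary~\ref{cor:H} vanish, because $\mathfrak{so}_n$ is perfect and $\mathfrak n$ raises degrees. But $\mathfrak k$ is not solvable, a contradiction.
\end{proof}

\begin{prop}\label{prop:II}
Let $(V,q)$ be an \'etale pair with a composition factor of type {\rm(II)}. Then $n=3$, $V\cong V^\la$ for some $\la$, and $q$ is a coboundary.
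\end{prop}

\begin{proof}
In this proof we name simple modules up to parity. Write $q=c_v$ with $c$ normalized.

\smallskip
\emph{Step 1: the possible characters.} Suppose that $V$ is not a simple tensor module. Then it has one factor $R$ or $R^*$, and the other factors have total dimension $2^n-1$. So they are all trivial, or there is just one, equal to $L$ or $L^*$. The degrees of $L$ are $1,\dots,n$, those of $R$ are $2,\dots,n+1$, and the duals have the opposite degrees. Since $\g_{\pm1}$ generate $\g$, the module $V$ splits at every integer which is not a degree. By Lemma~\ref{lem:basic}\eqref{it:triv}, there are therefore no trivial factors. If the factors are $R,L^*$ or $R^*,L$, then $V$ is their direct sum. The superdimensions of $L$ and $R$ are $\pm1$, and that of $V$ is $0$. So if the factors are $L,R$ or $L^*,R^*$, their relative parity is the same as in $\Omega^1$ or $(\Omega^1)^*$.

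Let $V'$ be the summand $R$ or $R^*$ in the two direct sum cases, and let $V'=V$ otherwise. In the latter case $V'$ has, up to parity, the character of $\mathcal T(M)$ with $M$ a twist of $\Xi$ or $\Xi^*$. Each degree of $V'$ is multiplicity-free over $\s$, so $z$ acts semisimply. The parity alternates with the degree. As $\s$-modules, the lowest components are as follows.
\[
\begin{array}{c|ccc}
V'&\text{first}&\text{second}&\text{third}\\ \hline
\text{character of }\mathcal T(\Xi)&\Xi&\La^2\oplus S^2\Xi&\La^2\ot\Xi\\
\text{character of }\mathcal T(\Xi^*)&\Xi^*&\C\oplus\s&\La^2\ot\Xi^*\\
R&S^2\Xi&S^{2,1}\Xi&\\
R^*&\Xi^*&\s&K_1
\end{array}
\]
The lowest even component is a quotient of $V_\ev$ on which $\mathfrak n$ acts by zero. By Lemma~\ref{lem:quot}, $R$ is not a quotient of $V$ with either parity. The same lemma shows that in the other three rows the first component is even.

\smallskip
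\emph{Step 2: the cocycle.} If $V=\mathcal T(M)$ is simple, then $H^1(\g,V)=H^1(\g_{\geq0},M)$ by Shapiro's lemma. A normalized cocycle $\g_{\geq0}\to M$ vanishes on $\g_0$ since $M^\s=0$. It also vanishes on $\g_{\geq2}=[\g_{\geq1},\g_{\geq1}]$. So it is a $\g_0$-homomorphism from $\g_1=\Xi\oplus K_1$ to $M$. Now $\dim K_1>n$, and $M\not\cong\Xi$ because $\Omega^1$ is not simple. Hence we may take $c=0$.

If $V$ has factors $L,R$, then $V_\ev$ lies in odd degrees and $V_\od$ in even degrees, so $c=0$. In the remaining cases $V'$ lies in negative degrees, so the $V'$-component of $c$ vanishes on $\g_\ev$. In every case, the component $v'$ of $v$ in $V'$ satisfies $\g_\ev v'=V'_\ev$.

\smallskip
\emph{Step 3: reduction to $1$-forms and $n=3$.} Let $Z_0$ and $Z_1$ be the first and third components of $V'$. Let $v_i$ be the component of $v'$ in $Z_i$. Then $v_0\neq0$. If $\mathfrak p\subset\g_0$ is the stabilizer of the line $\C v_0$, Step 2 gives
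\begin{equation}\label{eq:Z}
Z_1=\mathfrak p\,v_1+\g_2v_0 .
\end{equation}
Choose the coordinates so that $v_0$ corresponds to $\xi_1\in\Xi$ or to $\pa_1\in\Xi^*$. Let $\Xi'$ be the span of $\xi_2,\dots,\xi_n$.

Let $Z_0=\Xi$. Reduction modulo $\xi_1$ in both tensor factors gives a $\mathfrak p$-quotient $Z_1\to\La^2\Xi'\ot\Xi'\to S^{2,1}\Xi'$. On it, $\mathfrak p$ acts through $\Gl(\Xi')$ and scalars. Comparing eigenvalues of $\xi_1\pa_1$ shows that only $(\La^3\Xi')\pa_1\subset\g_2$ can contribute to the image of $\g_2v_0$. Its contribution is zero by $\Sl(\Xi')$-equivariance. By Eq.~\eqref{eq:Z} there is an open orbit on $S^{2,1}\Xi'$, and so $n=3$.

Let $Z_0=\Xi^*$. Contract the factor $\La^2$ with $\pa_1$ and reduce the factor $\Xi^*$ modulo $\pa_1$. This maps $Z_1$ onto $\Gl(\Xi')$, or onto $\Sl(\Xi')$ if $V'=R^*$. The algebra $\mathfrak p$ acts on the image by commutators and scalars. The eigenvalue of $\xi_1\pa_1$ on the image exceeds its eigenvalue on $v_0$ by $2$, while its eigenvalues on $\g_2$ are at most $1$. So $\g_2v_0$ maps to zero, and there is an open orbit on the image. This leaves only $n=3$ and $V=R^*\oplus L$.

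In that case $R^*$ has degrees $-4,-3,-2$ and an even part of dimension $9$. So the even part of the summand $L$ is $\La^2$. Take $X=\xi_2\xi_3\pa_1\in K_1$. By equivariance, $X$ kills $\La^2$, and $c(X)\in V[1]\cong\Xi$ is zero. Also $Xv_1=0$ by degree, and $Xv_0=0$ because $\e_2+\e_3-2\e_1$ is not a weight of $\Sl_3$. Hence $q(X)=0$, a contradiction.

\smallskip
\emph{Step 4: the module.} We now have $n=3$ and $c=0$. Either $V\cong\Omega^1_\la\cong V^\la$ with $\la\neq0$, or $V$ has the factors $L,R$ with the parities of $\Omega^1$. In the second case $R$ is not a quotient of $V$. So $V$ is a non-split extension with submodule $R$ and quotient $L$. The same is true of $V^0$, by Proposition~\ref{prop:la} and Step 1. It suffices to show that the space of such extensions has dimension at most one.

An extension splits over $\g_0$, so it is given by a $\g_0$-equivariant cocycle $\phi:\g\to\Hom(L,R)$ with $\phi(\g_0)=0$. By degree, $\phi(\g_{-1})$ can only map $L[3]=\La^3$ to $R[2]=S^2\Xi$. So it vanishes by equivariance. The component $\g_1\ot L[1]\to R[2]$ is unique up to a scalar, since $S^2\Xi$ occurs once in $\g_1\ot\Xi$. Suppose that this component is zero. For $X\in\g_1$ and $\pa\in\g_{-1}$ we have $\pa\phi(X)+\phi(X)\pa=0$. No non-zero element of $R\subset\Omega^2$ of degree greater than $2$ is killed by all $\pa$. By induction on the degree, $\phi(\g_1)=0$, and so $\phi=0$. Therefore $V\cong V^0$.
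\end{proof}

\begin{theorem}\label{thm:W}
Let $n\geq3$. The following is a complete list, without repetitions, of the pre-Lie structures on $W(n)$ up to isomorphism.
\begin{enumerate}
\item The structures defined by Eq.~\eqref{eq:qA}, one for each $GL(M)$-orbit of pairs $(A,\bar m)$. Here $A\in\End M$ is admissible, $\bar m\in M/(1-A)M$, and $\bar m=0$ if $n$ is even.
\item For $n=3$ only, the structures defined by $V^\la$ and Eq.~\eqref{eq:v}, one for each $\la\in\C\setminus\{\frac23,3\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:aut}, a structure is determined by its module and its cohomology class. Propositions~\ref{prop:A}, \ref{prop:I}, \ref{prop:la} and \ref{prop:II} show that exactly the listed ones occur. It remains to decide when two of them are isomorphic.

If $c^m$ is the coboundary of an even vector, that vector is $\s$-invariant and so lies in $\theta\ot M$. Hence $c^m$ and $c^{m'}$ are cohomologous exactly when $m-m'\in(1-A)M$. An isomorphism $V_A\to V_{A'}$ acts on the isotypic component $\Xi\ot M$ as $1\ot\gamma$ with $\gamma\in GL(M)$. It commutes with $z$, so $\gamma A=A'\gamma$. Conversely, any such $\gamma$ gives an isomorphism $1\ot\gamma$. Since $\Xi\ot M$ generates $V_A$, there are no other isomorphisms. This gives the parametrization in (a).

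The modules $V^\la$ have a factor of type (II), so they differ from all $V_A$. They differ from each other because the lowest degree of $V^\la$ is $1-3\la$.
\end{proof}

\begin{exam}
The matrix $A=0$ gives the product of Example~\ref{ex:known}(a). A scalar matrix $A=\la I$ is admissible exactly when $\la\notin\{\frac12,\frac13,\dots,\frac1n\}$. For $A=I$ and odd $n$ there are two structures, with $\bar m=0$ and $\bar m\neq0$. They have isomorphic left regular representations. Only the first has a right identity, since having one means that the cocycle is a coboundary.
\end{exam}

\section{Non-degenerate super $r$-matrices}\label{sec:r}

By \cite[Proposition 4.8]{BGZ}, each structure found above yields an even and an odd super $r$-matrix in semi-direct products of $\g$ with a module. We now determine when a non-degenerate solution exists in $\g$ itself.

Let $r\in\g\ot\g$ be homogeneous and pan-supersymmetric, and let $T_r:\g^*\to\g$ be the associated linear map. The tensor $r$ is {\bf non-degenerate} if $T_r$ is invertible. By \cite[Theorem 2.9]{BGZ}, $r$ solves the super CYBE
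\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\]
if and only if $T_r$ is an $\OO$-operator on the coadjoint module. By \cite[Lemma 2.11 and Theorem 2.12]{BGZ}, the non-degenerate solutions are exactly the inverses of the homogeneous non-degenerate $2$-cocycles on $\g$.

\begin{theorem}\label{thm:r}
A simple Lie superalgebra $\g$ has a non-degenerate pan-supersymmetric super $r$-matrix if and only if $\g\cong W(3)$. On $W(3)$ every such $r$-matrix is even. Up to automorphisms it is the inverse of the form $(x,y)\mapsto f([x,y])$, where $f(X)$ is the sum of the coefficients of
\[
\xi_1\pa_2,\qquad\xi_2\pa_3,\qquad\xi_1\xi_2\xi_3\pa_1
\]
in $X$.
\end{theorem}

\begin{proof}
Such an $r$ gives an \'etale pair $(V,T_r^{-1})$, with $V=\g^*$ if $r$ is even and $V=\Pi\g^*$ if $r$ is odd. By Theorem~\ref{thm:exist}, $\g$ is $\Sl(n+1|n)$ or $W(n)$.

Let $\g=\Sl(n+1|n)$ with $n\geq1$, so that $\g^*\cong\g$. Write the cocycle as $c_v$ with $c$ normalized. If $V_\ev\cong\g_\ev$, then $v$ has a non-zero centralizer in $\s$, and $c_v$ is not injective. If $V_\ev\cong\g_\od$, then $c(\g_\ev)=0$ because $\g_\od$ has no $\s$-invariants. The pairing of $\g_+$ with $\g_-$ is a non-constant $\g_\ev$-invariant polynomial on $V_\ev$, so $c_v$ is not surjective. Both cases are impossible.

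Let $\g=W(n)$ with $n\geq3$. Up to parity, $\g=\mathcal T(\Xi^*)$, so $\g^*=\mathcal T(\Xi\ot\det^{-1})$ has type (II). By Proposition~\ref{prop:II}, we have $n=3$ and $V\cong V^1$, and the cocycle is a coboundary. The lowest component $\g_2^*$ of $\g^*$ is even, so $V^1\cong\g^*$ and $V^1\not\cong\Pi\g^*$. Thus $r$ is even. By Lemma~\ref{lem:basic}\eqref{it:orbit} it is unique up to the action of $G$.

Conversely, under $V^1\cong\g^*$ the vector in Eq.~\eqref{eq:v} becomes an even functional whose coboundary is a non-degenerate $2$-cocycle. Its three terms have the weights $-\e_2-\e_3$, $\e_2-\e_1$ and $\e_3-\e_2$, where $\e_i$ is the weight of $\xi_i$. These are opposite to the weights of the three vector fields in the statement, and each has multiplicity one. They are linearly independent, so the diagonal torus rescales the functional to $f$.
\end{proof}

The theorem also constrains super $r$-matrices in arbitrary Lie superalgebras.

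\begin{coro}
Let $r$ be a pan-supersymmetric super $r$-matrix in any Lie superalgebra. If the subalgebra $\operatorname{im}T_r$ is simple, then it is isomorphic to $W(3)$ and $r$ is even.
\end{coro}

\begin{proof}
The image $\mathfrak a$ of the $\OO$-operator $T_r$ is a subalgebra. By pan-supersymmetry, $r$ is a non-degenerate element of $\mathfrak a\ot\mathfrak a$. Now apply Theorem~\ref{thm:r}.
\end{proof}

\end{document}
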